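\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem*{thmo}{Theorem}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}
\newtheorem{bsp}[thm]{Example}

\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\E}{\mathds{E}}
\newcommand{\I}{\mathds{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Random time changes of L\'evy processes\\ and a Wiener test for stable SDEs}
\author{Claude}
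\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all Borel functions $\sigma:\R^d\to\R$ for which the SDE $dX_t=\sigma(X_{t-})\,dL_t$, driven by an isotropic $\alpha$-stable L\'evy process, has a unique weak solution, and all those for which the solution is a Feller process. The result holds for every $\alpha\in(0,2]$ and $d\geq1$. In particular, it settles the Engelbert--Schmidt problem for the Cauchy process. The criteria are Wiener tests for a capacity which depends on $\sigma$. We deduce them from necessary and sufficient conditions for the well-posedness of the martingale problem with symbol $\varphi(x)\psi(\xi)$, where $\psi$ is any L\'evy exponent and $\varphi\geq0$ is any Borel function. Finally, we show that stability of the driving process cannot be dropped: for each $\beta<1$, weak uniqueness fails for some symmetric L\'evy process and some $\beta$-H\"older continuous $\sigma:\R\to[1,2]$.
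\end{abstract}

\section{Introduction}\label{intro}

Engelbert \& Schmidt \cite{es} discovered that the weak solvability of the SDE
\begin{equation}\label{sde}
dX_t=\sigma(X_{t-})\,dL_t,\qquad X_0\sim\mu,
\end{equation}
driven by a one-dimensional Brownian motion is governed by two sets: the zero set $N$ of $\sigma$, and the set $O$ of points near which $\sigma^{-2}$ is not integrable. Solutions exist for all $\mu$ if, and only if, $O\subseteq N$, and they are moreover unique if, and only if, $O=N$. Zanzotto \cite{zan} extended this to $\alpha$-stable processes with $\alpha\in(1,2]$, using local times and the time change representation of stable integrals, cf.\ Kallenberg \cite{kal}.

For $\alpha\leq1$ there are no local times. K\"uhn \cite{kuehn} proved that, for a one-dimensional symmetric stable process of any index and a continuous $\sigma>0$ of at most linear growth, \eqref{sde} has a unique weak solution, which is a conservative rich Feller process. D\"oring \& Kyprianou \cite{dk} noted that uniqueness up to explosion needs no growth condition, and they gave integral tests for Feller explosion and for entrance from infinity when $\sigma>0$ is continuous; see also \cite{bds}. The strongest result for degenerate coefficients is due to Baguley, D\"oring \& Kyprianou \cite{bdk}. For $d=1$ and $\alpha\in(0,1)$ they obtain the Engelbert--Schmidt theorem, with $O$ defined by an integral test which has to be checked on the complement of every thin set. Their proof uses transience, and they leave open the Cauchy process, $\alpha=1$, for which \cite{zan} contains a sufficient condition for existence.

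We give necessary and sufficient conditions for each of the conclusions of K\"uhn's theorem, for all $\alpha$ and in all dimensions. Let $\sigma:\R^d\to\R$ be a Borel function and $N(\sigma):=\{\sigma=0\}$. Set
\[
g(r):=r^{\alpha-d}\ \ \text{if }\alpha<d,\qquad g(r):=\log(2+1/r)\ \ \text{if }\alpha=d,\qquad g(r):=1\ \ \text{if }\alpha>d.
\]
For a bounded Borel set $B$ define $\Cp_\sigma(B):=1/\inf_\rho I_\sigma(\rho)$, where $\rho$ runs through the bounded probability densities vanishing outside $B$, $\inf\emptyset=\infty$, and
\[
I_\sigma(\rho):=\iint g(|y-z|)\rho(y)\rho(z)\,dy\,dz+\int|\sigma(y)|^\alpha\rho(y)^2\,dy.
\]
If $\alpha\leq d$, we put
\[
W_\sigma(x):=\int_0^1\Cp_\sigma(B(x,r))\,r^{\alpha-d-1}\,dr,\qquad O(\sigma):=\{x;\ W_\sigma(x)=\infty\}.
\]
If $\alpha>d$, and hence $d=1$, then $O(\sigma)$ is the set of points which have no neighbourhood on which $|\sigma|^{-\alpha}$ is integrable. We need a growth condition and a local Kato condition.
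\begin{itemize}
\item[(G)] If $\alpha\leq d$: $W_{\sigma^*}(0)=\infty$, where $\sigma^*(y):=|y|^2\sigma(y/|y|^2)$ for $y\neq0$ and $\sigma^*(0):=1$.\\
If $d=1<\alpha<2$: $\int_{|y|>R}|y|^{\alpha-1}|\sigma(y)|^{-\alpha}\,dy=\infty$ for all $R>0$.\\
If $d=1$, $\alpha=2$: $\int_R^\infty y\,\sigma(\pm y)^{-2}\,dy=\infty$ for all $R>0$ and both signs.
\item[(K)] $\displaystyle\lim_{r\to0}\sup_{y\in B(x,r)}\int_{B(x,r)}g(|y-z|)\,|\sigma(z)|^{-\alpha}\,dz=0$ for every $x\notin N(\sigma)$.
\end{itemize}

\begin{thmo}
Let $(L_t)_{t\geq0}$ be a $d$-dimensional isotropic $\alpha$-stable L\'evy process, $\alpha\in(0,2]$, and let $\sigma:\R^d\to\R$ be Borel measurable.
\begin{enumerate}
\item The SDE \eqref{sde} has a weak solution up to explosion for every $\mu$ if, and only if, $O(\sigma)\subseteq N(\sigma)$. It has a unique one for every $\mu$ if, and only if, $O(\sigma)=N(\sigma)$.
\item It has a unique global weak solution for every $\mu$ if, and only if, $O(\sigma)=N(\sigma)$ and, in case $\alpha<d$, {\upshape(G)} holds.
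\item Suppose that $O(\sigma)=N(\sigma)$. The solution is a Feller process if, and only if, {\upshape(K)} holds and, in case $\alpha\geq d$, {\upshape(G)} holds. Thus it is a conservative Feller process if, and only if, both {\upshape(K)} and {\upshape(G)} hold.
\item Suppose that $O(\sigma)=N(\sigma)$ and that $\sigma$ is continuous. The solution is a conservative rich Feller process if, and only if, {\upshape(G)} holds and, in case $\alpha<2$, $|\sigma(x)|^\alpha=o(|x|^{d+\alpha})$ as $|x|\to\infty$.
\end{enumerate}
\end{thmo}

For $d=1$ and $\alpha\neq1$, part (i) recovers the results of \cite{es,zan,bdk}, with a single integral replacing the family of thin sets in \cite{bdk}. To our knowledge, (i) and (ii) are new for the Cauchy process and for $d\geq2$, $\alpha<2$, and no characterization as in (iii) and (iv) was known for $\alpha<2$. For the Cauchy process, a zero of order $|x|(\log1/|x|)^\beta$ preserves uniqueness exactly if $\beta\leq2$, and growth of order $|x|(\log|x|)^\beta$ preserves the Feller property exactly if $\beta\leq2$, cf.\ Example~\ref{ex-log}. The Wiener test cannot be replaced by the natural integral test, even for continuous $\sigma$, cf.\ Example~\ref{ex-thin}.

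It is natural to ask how much of this survives for other L\'evy processes. There are two ways to read the question. For the martingale problem with symbol $\varphi(x)\psi(\xi)$, statements (i) and (ii) hold for \emph{every} L\'evy process, with a variational criterion in place of the Wiener test, cf.\ Theorems~\ref{mp} and~\ref{var}. This covers SDEs with $\sigma\geq0$ driven by any strictly stable process. For the SDE itself the answer is negative: weak uniqueness can fail for a symmetric L\'evy process and a H\"older continuous $\sigma$ with values in $[1,2]$, cf.\ Theorem~\ref{counter}. We prove the Wiener test and the Feller criterion only in the isotropic case, and we do not address pathwise uniqueness.

Several of our tools have predecessors. The time change argument is that of Engelbert \& Schmidt, see also \cite[Chapter 6]{ek}. For Brownian motion in higher dimensions, finiteness of path integrals was studied by H\"ohnle \& Sturm \cite{hs}, and a Wiener test with a capacity depending on a measure goes back to Dal Maso \& Mosco \cite{dm}. Our key estimate, Lemma~\ref{energy}, adapts the Martin capacity argument of Benjamini, Pemantle \& Peres \cite{bpp} from hitting a set to killing at a rate. Kato conditions are known to be sufficient for continuity of time-changed resolvents, see e.\,g.\ \cite{kkt}. Spatial inversion was used to study stable SDEs at infinity in \cite{dk}.

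Section~\ref{def} collects definitions and known facts. In Section~\ref{time} we reduce the martingale problem to the finiteness of path integrals, which is characterized in Section~\ref{path}. Section~\ref{feller} deals with the Feller property. In Section~\ref{app} we prove the theorem above and present the examples and the counterexample.

\section{Preliminaries}\label{def}

We write $B(x,r)$ for open balls and $\R^d_\Delta$ for the one-point compactification of $\R^d$. Functions are extended by $0$ to $\Delta$, and $0\cdot\infty:=0$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided inequalities up to positive constants. Filtrations satisfy the usual conditions.

A right-continuous Markov process with semigroup $(T_t)_{t\geq0}$, possibly killed, is a \emph{Feller process} if $T_t$ maps $C_\infty(\R^d)$, the continuous functions vanishing at infinity, into itself. By the Hille--Yosida theorem it is equivalent to require this of the resolvent operators $R_\lambda$, $\lambda>0$, see \cite{kps}. A Feller process is \emph{rich} if $C_c^\infty(\R^d)$ lies in the domain of its generator.

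Let $(L_t)_{t\geq0}$ be a L\'evy process, started at $x$ under $\Pp^x$, with triplet $(b,Q,\nu)$, generator $\mc A$ and exponent $\psi$, so that $\E^0e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$. Let $e_\lambda$ be an independent exponential time of rate $\lambda$, with $e_0:=\infty$, and put $U_\lambda h(x):=\E^x\int_0^{e_\lambda}h(L_s)\,ds$. We denote by $\tau(x,r)$ the first exit time of $L$ from $B(x,r)$, and by $D_R$ its first entrance time into $\overline{B(0,R)}$.

Let $C$ be a continuous increasing adapted process with $C_0=0$. We say that a c\`adl\`ag process $Z$ has \emph{clock} $C$ if it is a semimartingale with characteristics $(bC_t,QC_t,\nu(dy)\,dC_t)$. By \cite[Theorem II.2.42]{js} and a cut-off argument, this holds if, and only if,
\[
v(Z_t)-\int_0^t\mc Av(Z_s)\,dC_s
\]
is a local martingale for all $v\in C_c^\infty(\R^d)$. In this case $\exp(i\xi\cdot Z_t+\psi(\xi)C_t)$ is a local martingale. If $C_t=t$, then $Z$ is a L\'evy process with exponent $\psi$.

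Suppose that $L$ is strictly $\alpha$-stable, that $Z$ has clock $C$, and that $H$ is a real predictable process, with $H\geq0$ unless $L$ is symmetric. Since $\psi(H_t\xi)=|H_t|^\alpha\psi(\xi)$, the integrability criterion \cite[Theorem III.6.30]{js} and the formula for the characteristics of a stochastic integral, see \cite{ks}, give
\begin{equation}\label{clock}
\int_0^t|H_s|^\alpha\,dC_s<\infty\text{ for all }t\quad\Longrightarrow\quad\int H\,dZ\text{ exists and has clock }\int|H|^\alpha\,dC.
\end{equation}

Let $\varphi:\R^d\to[0,\infty)$ be a Borel function. Consider an adapted process $X$ which is c\`adl\`ag in $\R^d$ before a stopping time $\zeta>0$ and equals $\Delta$ from $\zeta$ on. Put
\[
C_t:=\int_0^t\varphi(X_s)\,ds,\qquad\gamma_s:=\inf\{t;\ C_t>s\},
\]
and assume that $C_t<\infty$ for $t<\zeta$ and that $C_\zeta=\infty$ on $\{\zeta<\infty\}$. Then $\gamma_n\uparrow\zeta$. We call $X$ a \emph{solution to the $\varphi\mc A$-martingale problem} if $X_{t\wedge\gamma_n}$ has clock $C_t\wedge n$ for every $n$. We call it a \emph{weak solution to \eqref{sde} up to explosion} if $\varphi=|\sigma|^\alpha$ and \eqref{sde} holds on each interval $[0,\gamma_n]$. A solution is \emph{global}, or \emph{conservative}, if $\zeta=\infty$ a.s.; this is the usual notion of a weak solution. Uniqueness always means uniqueness of the law of $X$.

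For the isotropic $\alpha$-stable process, $\psi(\xi)=|\xi|^\alpha$, we use the following classical facts, see \cite{sato,kp}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $L$ has transition densities and is strong Feller. The kernel $U_1$ has a radially decreasing density $u_1$, and $u_1(y)\asymp g(|y|)$ for $0<|y|\leq1$. For bounded Borel $F$, the function $y\mapsto\E^yF(L_{\tau(x,r)})$ is continuous in $B(x,r)$.
\item\label{S2} If $\alpha<d$, then $|L_t|\to\infty$, the kernel $U_0$ has density $u_0(y)=c|y|^{\alpha-d}$, and $\Pp^x(D_R<\infty)\to0$ as $|x|\to\infty$. If $\alpha\geq d$, then $L$ a.s.\ spends infinite time in any given set of positive Lebesgue measure.
\item\label{S3} If $\alpha\leq d$, points are polar. By quasi-left-continuity, the path on a compact subinterval of $(0,\infty)$ a.s.\ keeps a positive distance from any given point.
\item\label{S4} If $\alpha>d=1$, then $L$ has jointly continuous local times $\ell_t^y$, and $\ell_t^x>0$ $\Pp^x$-a.s.\ for $t>0$. The Green function of $\R\setminus\{0\}$ is $G(x,y)=c\,(|x|^{\alpha-1}+|y|^{\alpha-1}-|x-y|^{\alpha-1})$.
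\item\label{S5} Let $\alpha=d$ and $y^*:=y/|y|^2$. Under $\Pp^x$, $x\neq0$, the process $L^*$, time-changed by the inverse of $\int_0^t|L_s|^{-2\alpha}\,ds$, has law $\Pp^{x^*}$, cf.\ Bogdan \& \.Zak \cite{bz}.
\end{enumerate}

\section{Time changes of L\'evy processes and martingale problems}\label{time}

In this section $L$ is an arbitrary L\'evy process in $\R^d$ and $\varphi\geq0$ is an arbitrary Borel function. Put $f:=1/\varphi\in(0,\infty]$, $N:=\{\varphi=0\}$ and
\[
A_t:=\int_0^tf(L_s)\,ds,\qquad T:=\inf\{t;\ A_t=\infty\},\qquad\mc O:=\{x;\ \Pp^x(T=0)=1\}.
\]
The set $\mc O$ is Borel, and by Blumenthal's law $\Pp^x(T>0)=1$ for $x\notin\mc O$. Define
\begin{equation}\label{tc}
\eta_t:=\inf\{s;\ A_s>t\},\qquad X_t:=L_{\eta_t}\ \text{ for }t<A_\infty,\qquad X_t:=\Delta\ \text{ for }t\geq A_\infty.
\end{equation}

\begin{thm}\label{mp}
The $\varphi\mc A$-martingale problem has
\begin{enumerate}
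\item a solution for every initial distribution if, and only if, $\mc O\subseteq N$;
\item a unique solution for every initial distribution if, and only if, $\mc O=N$; the solution is then the strong Markov process \eqref{tc};
\item a unique conservative solution for every initial distribution if, and only if, $\mc O=N$ and $A_\infty=\infty$ $\Pp^x$-a.s.\ for all $x$.
\end{enumerate}
If $L$ is strictly $\alpha$-stable, $\varphi=|\sigma|^\alpha$, and either $\sigma\geq0$ or $L$ is symmetric, then the same statements hold for weak solutions to \eqref{sde}.
\end{thm}

\begin{bem}
If $\varphi>0$ is continuous, then $\mc O=N=\emptyset$, so well-posedness up to explosion needs none of the growth conditions of \cite[Proposition 5.3]{kuehn}. The sign condition in the last statement cannot be omitted: if $L$ is a stable subordinator and $\sigma=\I_{[0,\infty)}-\I_{(-\infty,0)}$, then both $L$ and $-L$ solve \eqref{sde} with $X_0=0$.
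\end{bem}

The proof uses two representation results of a standard type, cf.\ \cite{kal,zan} and \cite[Section 6.1]{ek}. We include the arguments because $\varphi$ may vanish and the solution may explode.

\begin{lem}\label{equiv}
Under the assumptions of the last statement of Theorem~\ref{mp}, weak solutions to \eqref{sde} up to explosion and solutions to the $\varphi\mc A$-martingale problem have the same laws.
\end{lem}

\begin{proof}
A weak solution solves the martingale problem by \eqref{clock}. Conversely, let $X$ solve the martingale problem, and let $L'$ be an independent copy of $L$. Put $J_s^n:=\I\{s\leq\gamma_n,\ \sigma(X_{s-})\neq0\}$ and
\[
Z_t^n:=\int_0^t\frac{J_s^n}{\sigma(X_{s-})}\,dX_s+\int_0^t(1-J_s^n)\,dL'_s.
\]
By \eqref{clock} and independence, $Z^n$ has clock $t$, so it is a L\'evy process with exponent $\psi$. For $m>n$, the process $Z^m-Z^n$ is the difference of two processes whose clocks at time $t$ are at most $t\wedge\zeta-t\wedge\gamma_n$. Hence $Z_t^n$ converges in probability. The limit has a version $Z$ which is a L\'evy process for the same filtration, and $Z=Z^n$ on $[0,\gamma_n]$. On this interval $X-X_0-\int\sigma(X_-)\,dZ=\int\I\{\sigma(X_-)=0\}\,dX$. The right-hand side has clock $0$, so it vanishes.
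\end{proof}

\begin{lem}\label{repr}
Let $X$ solve the $\varphi\mc A$-martingale problem. On an extension of the probability space there is a L\'evy process $Y$ with exponent $\psi$ such that $Y_0=X_0$ and $X_t=Y_{C_t}$ for $t<\zeta$.
\end{lem}

\begin{proof}
The canonical decomposition shows that a process with a bounded clock converges as $t\to\infty$, and that it is constant on every interval on which the clock is constant. Thus $X_\infty$ exists on $\{C_\infty<\infty\}$, and $X_{\gamma_{C_t}}=X_t$ for $t<\zeta$. With an independent copy $L'$ of $L$ set
\[
Y_s:=X_{\gamma_s}+L'_s-L'_{s\wedge C_\infty}.
\]
By optional stopping, $M_s:=\exp(i\xi\cdot X_{\gamma_s}+\psi(\xi)(s\wedge C_\infty))$ is an $(\mc F_{\gamma_s})$-martingale. Conditionally on $\mc F_\infty$, the process $M'_s:=\exp(i\xi\cdot(L'_s-L'_{s\wedge C_\infty})+\psi(\xi)(s-s\wedge C_\infty))$ is a martingale. Therefore $M_sM'_s=\exp(i\xi\cdot Y_s+s\psi(\xi))$ is a martingale for the filtration generated by $\mc F_{\gamma_s}$ and $(L'_r)_{r\leq s}$. So $Y$ is a L\'evy process with exponent $\psi$.
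\end{proof}

\begin{proof}[Proof of Theorem~\ref{mp}]
By Lemma~\ref{equiv} it is enough to treat the martingale problem. Let $X$ be any solution, and define $A$, $T$ and $\eta$ in terms of the process $Y$ from Lemma~\ref{repr}. A change of variables gives
\begin{equation}\label{AC}
A_{C_t}=\int_0^tf(X_s)\varphi(X_s)\,ds=\int_0^t\I\{X_s\notin N\}\,ds\leq t,\qquad t<\zeta.
\end{equation}
In particular $C_t\leq T$.

(i) If $X_0=x\in\mc O$, then $C\equiv0$. So $X\equiv x$ and $\varphi(x)=0$.

Conversely, assume $\mc O\subseteq N$, start $L$ with law $\mu$, and define $X$ by \eqref{tc}. The functional $A$ is continuous and strictly increasing from $[0,T)$ onto $[0,A_T)$. Hence $\eta$ is continuous, it is the inverse of $A$ on $[0,A_T)$, and $\eta_t=T$ for $t\geq A_T$. If $t<A_T$, then $f(L_s)<\infty$ for almost all $s\leq\eta_t$, and so
\[
\int_0^t\varphi(X_s)\,ds=\int_0^{\eta_t}\varphi(L_s)f(L_s)\,ds=\eta_t.
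\]
On $\{T<\infty,\ A_T<\infty\}$ we have $\int_T^{T+\eps}f(L_s)\,ds=\infty$ for all $\eps>0$. By the strong Markov property,
\begin{equation}\label{trap}
L_T\in\mc O\subseteq N\qquad\text{a.s.\ on }\{T<\infty,\ A_T<\infty\}.
\end{equation}
It follows that $C_t=\eta_t$ for all $t<\zeta=A_\infty$. If $A_\infty<\infty$, then $T=\infty$ and $C_\zeta=\infty$. Finally, $X_{t\wedge\gamma_n}=L_{\eta_t\wedge n}$ has clock $\eta_t\wedge n$ by optional stopping. So $X$ is a solution.

For every stopping time $S$ of $X$ we have $\eta_{S+t}=\eta_S+\eta_t\circ\theta_{\eta_S}$ a.s.\ on $\{S<\zeta\}$, where $\theta$ is the shift of $L$. For $S<A_T$ this is the additivity of $A$, and for $S\geq A_T$ it follows from \eqref{trap}. Hence $X$ inherits the strong Markov property from $L$.

(ii) Suppose that $\mc O\subseteq N$ and $x\in N\setminus\mc O$. The constant process $x$ is a solution. Under $\Pp^x$ we have $T>0$, so $L_s\notin N$ for almost all small $s$. The solution \eqref{tc} is therefore not constant on any interval $[0,t]$, and uniqueness fails.

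Now let $\mc O=N$, and let $X=Y_C$ be any solution. We claim that a.s.\ $Y_s\notin N$ for all $s<T$. Otherwise the optional section theorem provides a stopping time $S$ of $Y$ with $\Pp(S<\infty)>0$ such that $S<T$ and $Y_S\in N=\mc O$ on $\{S<\infty\}$. The strong Markov property then gives $T\leq S$, a contradiction.

By the claim and \eqref{AC}, $A_{C_t}=t$ as long as $C_t<T$. If $C$ reaches $T$ before $\zeta$, then it does so at time $A_T$ and stays there, and $\zeta=\infty=A_\infty$. If not, then $A_{C_t}=t$ for all $t<\zeta$. In this case $\zeta=A_\infty$, because $C_\zeta=\infty$ on $\{\zeta<\infty\}$. In both cases $C=\eta$ on $[0,\zeta)$, so $X$ is obtained from $Y$ by \eqref{tc}. This determines its law.

(iii) Sufficiency follows from (ii). For necessity, the proof of (i) gives $\mc O\subseteq N$. Suppose that $x\in N\setminus\mc O$. Run \eqref{tc} from $x$ until $S:=1\wedge\gamma_1\in(0,\zeta)$, and continue with a conservative solution whose initial distribution is the law of $X_S$; for this concatenation see \cite[Section 4.5]{ek}. The result is a non-constant conservative solution started at $x$, contradicting uniqueness. Hence $\mc O=N$. By (ii) the conservative solution is \eqref{tc}, so $A_\infty=\infty$ a.s.
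\end{proof}

\section{Finiteness of path integrals}\label{path}

We now describe $\mc O$ and the condition $A_\infty=\infty$ analytically. At first $L$ and $\varphi$ remain arbitrary. Let $\lambda>0$, or $\lambda=0$ if $L$ is transient. For a Borel set $B$ put
\[
p_\lambda(x,B):=1-\E^x\exp\Big(-\int_0^{e_\lambda}(f\I_B)(L_s)\,ds\Big),\qquad
\Gamma_\lambda(x,B):=\sup_h\frac{(U_\lambda h(x))^2}{U_\lambda(h\,U_\lambda h+\varphi h^2)(x)}.
\]
Here $h$ runs through the bounded Borel functions $h\geq0$ with bounded support which vanish outside $B$, and $0/0:=0$. Note that $p_\lambda(x,\cdot)$ is increasing and countably subadditive.

\begin{lem}\label{energy}
$p_\lambda(x,B)\leq\Gamma_\lambda(x,B)\leq2p_\lambda(x,B)$.
\end{lem}

\begin{proof}
We drop the index $\lambda$. Fix an admissible $h$ and $\eps>0$. Given $L$ and $e_\lambda$, let $\Pi$ be a Poisson point process on $[0,e_\lambda)$ with intensity $(\I_B/(\varphi+\eps))(L_s)\,ds$. Put $Z:=\sum_{s\in\Pi}((\varphi+\eps)h)(L_s)$. Then $\Pp^x(Z>0)\leq p(x,B)$. Campbell's formulas and the Markov property give
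\[
\E^xZ=Uh(x),\qquad\E^xZ^2=2U(hUh)(x)+U((\varphi+\eps)h^2)(x).
\]
Since $(\E^xZ)^2\leq\Pp^x(Z>0)\,\E^xZ^2$, the upper bound follows as $\eps\to0$.

For the lower bound put $k:=\I_{B\cap B(0,1/\eps)}/(\varphi+\eps)$ and $K_t:=\int_0^tk(L_s)\,ds$, and define
\[
VF(x):=\E^x\int_0^{e_\lambda}e^{-K_t}F(L_t)\,dt.
\]
From $1-e^{-K_t}=\int_0^tk(L_s)e^{-K_s}\,ds$ and the Markov property we obtain
\[
UF=VF+V(kUF),\qquad p_\eps:=1-\E^xe^{-K_{e_\lambda}}=Vk(x).
\]
The measure $V(x,\cdot)$ has a density $\vartheta\in[0,1]$ with respect to $U(x,\cdot)$. Choose $h:=\vartheta k$. Then $Uh(x)=p_\eps$ and, as $\varphi k\leq1$,
\[
U(hUh)(x)=V(kUh)(x)=p_\eps-Vh(x),\qquad U(\varphi h^2)(x)=V(\varphi kh)(x)\leq Vh(x).
\]
Hence $\Gamma(x,B)\geq p_\eps$. Finally, $p_\eps\uparrow p(x,B)$ as $\eps\downarrow0$.
\end{proof}

Together with Theorem~\ref{mp}, the next result characterizes well-posedness and conservativeness for every L\'evy process in terms of $\varphi$ and the resolvent. For a different characterization of finite path integrals, based on avoidable sets, see \cite{bdk}.

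\begin{thm}\label{var}
We have $\mc O=\{x;\ \inf_{\lambda>0}\Gamma_\lambda(x,\R^d)>0\}$. Moreover, the following are equivalent.
\begin{enumerate}
\item $A_\infty=\infty$ $\Pp^x$-a.s.\ for all $x$.
\item $\sup_x\E^xe^{-A_\infty}<1$.
\item $\inf_x\sup_{\lambda>0}\Gamma_\lambda(x,\R^d)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $q(x):=\E^xe^{-A_\infty}$. The quantity $p_\lambda(x,\R^d)$ decreases to $\I_{\mc O}(x)$ as $\lambda\uparrow\infty$ and increases to $1-q(x)$ as $\lambda\downarrow0$. By Lemma~\ref{energy}, it only remains to show that (ii) implies (i). Martingale convergence gives $e^{-A_n}q(L_n)=\E^x(e^{-A_\infty}\mid\mc F_n)\to e^{-A_\infty}$. So $q(L_n)\to1$ a.s.\ on $\{A_\infty<\infty\}$, which is impossible under (ii).
\end{proof}

From now on, until the end of Section~\ref{feller}, $L$ is isotropic $\alpha$-stable and $\varphi=|\sigma|^\alpha$.

\begin{thm}\label{wiener}
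\begin{enumerate}
\item $\mc O=O(\sigma)$.
\item $A_\infty=\infty$ $\Pp^x$-a.s.\ for all $x$ if, and only if, $\alpha\geq d$ or {\upshape(G)} holds.
\end{enumerate}
\end{thm}

We will use that $\Cp_\sigma$ is increasing and that, for bounded sets,
\begin{equation}\label{cap}
\Cp_\sigma\Big(\bigcup_nB_n\Big)\leq\sum_n\Cp_\sigma(B_n),\qquad\Cp_\sigma(B)\leq\min\Big\{\frac1{g(\diam B)},\int_Bf(y)\,dy\Big\}.
\end{equation}
For the first inequality we may assume that the $B_n$ are disjoint. If $\rho$ gives mass $t_n$ to $B_n$, then $I_\sigma(\rho)\geq\sum_nt_n^2/\Cp_\sigma(B_n)$, and the Cauchy--Schwarz inequality applies. The second inequality follows by keeping only one of the two terms of $I_\sigma$.

\begin{lem}\label{shell}
Let $\lambda=1$, or $\lambda=0$ and $\alpha<d$. Let $x\in\R^d$, let $B_n$, $n\geq n_0$, be disjoint bounded Borel sets, and let $s_n>0$. Suppose that, for some $K\in\mathds N$,
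\begin{enumerate}[label=\upshape(\alph*)]
\item $u_\lambda(y-x)\asymp s_n$ and $u_\lambda(y-z)\asymp g(|y-z|)$ for $y,z\in B_n$;
\item $u_\lambda(y-z)\lesssim\min\{s_m,s_n\}$ for $y\in B_m$, $z\in B_n$ and $|m-n|\geq K$.
\end{enumerate}
Put $w_n:=s_n\Cp_\sigma(B_n)$. Then $p_\lambda(x,B_n)\lesssim w_n$. If $\sum_nw_n=\infty$, then $p_\lambda(x,\bigcup_nB_n)\geq c$, where $c>0$ depends only on the constants in {\upshape(a)} and {\upshape(b)}.
\end{lem}

\begin{proof}
With $\rho(y):=u_\lambda(y-x)h(y)$, the quotient which defines $\Gamma_\lambda$ equals $(\int\rho)^2/\mc E(\rho)$, where
\[
\mc E(\rho):=\iint\frac{u_\lambda(z-y)}{u_\lambda(z-x)}\rho(y)\rho(z)\,dy\,dz+\int\frac{\varphi(y)\rho(y)^2}{u_\lambda(y-x)}\,dy.
\]
If $\rho$ vanishes outside $B_n$, then $\mc E(\rho)\asymp I_\sigma(\rho)/s_n$ by (a). Hence $\Gamma_\lambda(x,B_n)\asymp w_n$, and Lemma~\ref{energy} gives the first claim.

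If the series diverges, there is a finite set $J$ of indices, contained in one residue class modulo $K$, such that $w_n>0$ for $n\in J$ and $S:=\sum_{n\in J}w_n\geq1$. Choose bounded probability densities $\rho_n$ on $B_n$ with $I_\sigma(\rho_n)\leq2/\Cp_\sigma(B_n)$, and put $\rho:=\sum_{n\in J}w_n\rho_n$. The diagonal terms of $\mc E(\rho)$ are $\lesssim\sum_Jw_n^2/w_n=S$. By (a) and (b), the remaining terms are $\lesssim S^2$. Thus $\Gamma_\lambda(x,\bigcup_nB_n)\gtrsim S^2/(S+S^2)\geq1/2$, and we apply Lemma~\ref{energy} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wiener}]
(i) For $\alpha>d$ this is known, cf.\ \cite{es,zan}. It follows from $A_t=\int f(y)\ell_t^y\,dy$, since by \ref{S4} the function $\ell_t^{\,\cdot}$ is continuous, positive at the starting point $x$, and supported in a small neighbourhood of $x$ when $t$ is small.

Let $\alpha\leq d$. We first show that
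\begin{equation}\label{local}
x\in\mc O\iff\inf_{r>0}p_1(x,B(x,r))>0.
\end{equation}
If $x\in\mc O$, then $p_1(x,B(x,r))=1$ for all $r$. If $x\notin\mc O$, then $\Pp^x$-a.s.\ $A_t<\infty$ for some $t\in(0,e_1)$. By \ref{S3} the path avoids a neighbourhood of $x$ during $[t,e_1]$, and $L_s\neq x$ for $s>0$. By dominated convergence, $\int_0^{e_1}(f\I_{B(x,r)})(L_s)\,ds\to0$ as $r\to0$. This proves \eqref{local}.

Put $B_n:=\{y;\ 2^n<g(|y-x|)\leq2^{n+1}\}$ and $s_n:=2^n$, with $n\geq n_0$ so large that $B_n\subseteq B(x,1/2)$. Condition (a) of Lemma~\ref{shell} holds for $\lambda=1$ by \ref{S1}. The function $g$ is decreasing and $g(r/2)\lesssim g(r)$. So there is $K$ such that $|y-x|\leq|z-x|/2$ whenever $y\in B_m$, $z\in B_n$ and $m\geq n+K$. Then $|y-z|\geq|z-x|/2$, which gives (b). We apply Lemma~\ref{shell} to the tails of the sequence $(B_n)$ and use the subadditivity of $p_1$. By \eqref{local}, $x\in\mc O$ if, and only if, $\sum_n2^n\Cp_\sigma(B_n)=\infty$.

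Since $|g'(r)|\asymp r^{\alpha-d-1}$ on $(0,1]$, the substitution $s=g(r)$ shows that $W_\sigma(x)=\infty$ if, and only if, $\sum_n2^n\Cp_\sigma(\bigcup_{m\geq n}B_m)=\infty$. By \eqref{cap}, this series lies between $\sum_n2^n\Cp_\sigma(B_n)$ and twice that sum. Therefore
\begin{equation}\label{series}
W_\sigma(x)=\infty\iff\sum_n2^n\Cp_\sigma(B_n)=\infty\iff x\in\mc O.
\end{equation}

(ii) If $\alpha\geq d$, then $A_\infty=\infty$ by \ref{S2}, because $f>0$. Let $\alpha<d$, and put
\[
B_n:=\{y;\ 2^n<|y|^{d-\alpha}\leq2^{n+1}\},\qquad s_n:=2^{-n},\qquad w_n:=2^{-n}\Cp_\sigma(B_n).
\]
The images $B_n^*$ under $y\mapsto y^*=y/|y|^2$ are the sets which appear in \eqref{series} for $x=0$. The inversion has Jacobian $|y|^{-2d}$ and satisfies $|y^*-z^*|=|y-z|/(|y||z|)$. Hence the image $\rho^*$ of a density $\rho$ on $B_n$ satisfies $I_{\sigma^*}(\rho^*)\asymp4^nI_\sigma(\rho)$. So $w_n\asymp2^n\Cp_{\sigma^*}(B_n^*)$, and (G) is equivalent to $\sum_nw_n=\infty$.

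For any $x$, the assumptions of Lemma~\ref{shell} hold with $\lambda=0$ once $n_0$ is so large that $|y|\geq2|x|$ on all $B_n$. The constants do not depend on $x$. If $\sum_nw_n=\infty$, we get $\inf_xp_0(x,\R^d)>0$, and Theorem~\ref{var} shows that $A_\infty=\infty$ a.s.\ for all $x$. If $\sum_nw_n<\infty$, then $p_0(0,\{|y|>R\})<1$ for some $R$. As $|L_t|\to\infty$, there is an integer $t$ with $\Pp^0(\int_t^\infty f(L_s)\,ds<\infty)>0$. By the Markov property, $\Pp^y(A_\infty<\infty)>0$ for some $y$.
\end{proof}

By \eqref{AC} and \ref{S2}, a solution can explode only if $\alpha<d$, and then $|X_t|\to\infty$ as $t\uparrow\zeta$. So explosion has its usual meaning here.

\section{The Feller property of time-changed stable processes}\label{feller}

\begin{thm}\label{fel}
Suppose that $\mc O=N$. The process \eqref{tc} is a Feller process if, and only if, {\upshape(K)} holds and, in case $\alpha\geq d$, {\upshape(G)} holds.
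\end{thm}

For $\alpha>d$, condition (K) follows from $\mc O=N$. For $\alpha\leq d$ it does not, cf.\ Example~\ref{ex-thin}. We begin with two lemmas which hold for every Borel function $\sigma$.

\begin{lem}\label{usc}
A point $x$ belongs to $\mc O$ if, and only if, $\E^ye^{-A_{\tau(x,r)}}\to0$ as $y\to x$, $y\neq x$, for every $r>0$.
\end{lem}

\begin{proof}
For $0<\delta<s$ the function $y\mapsto\E^y\exp(-\int_\delta^sf(L_t)\,dt)$ is continuous by the strong Feller property. Letting $\delta\downarrow0$, we see that $y\mapsto\E^ye^{-A_s}$ is upper semicontinuous. If $x\in\mc O$, this function vanishes at $x$. The claimed convergence follows from
\[
\E^ye^{-A_{\tau(x,r)}}\leq\Pp^y(\tau(x,r)\leq s)+\E^ye^{-A_s}
\]
by letting first $y\to x$ and then $s\to0$.

If $x\notin\mc O$, choose $r$ so small that $v(y):=\E^ye^{-A_{\tau(x,r)}}$ is positive at $x$. The Markov property gives $v(x)\leq\Pp^x(\tau(x,r)\leq t)+\E^xv(L_t)$. Since $L_t\neq x$ a.s.\ and $L_t\to x$ as $t\to0$, the function $v$ cannot tend to $0$ at $x$.
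\end{proof}

\begin{lem}\label{infty}
Let $\alpha\geq d$. Then {\upshape(G)} holds if, and only if, $\lim_{|x|\to\infty}\E^xe^{-A_{D_R}}=0$ for every $R>0$.
\end{lem}

\begin{proof}
Let $\alpha=d$, and let $A^*$ be the functional which belongs to $\sigma^*$. By \ref{S5}, the law of $A_{D_R}$ under $\Pp^x$ equals the law of $A^*_{\tau(0,1/R)}$ under $\Pp^{x^*}$. The claim follows from Lemma~\ref{usc} and Theorem~\ref{wiener}(i), applied to $\sigma^*$.

Now let $\alpha>d=1$. As $x\to\pm\infty$, the Green function $G(x,y)$ from \ref{S4} converges locally uniformly in $y$ to
\[
\kappa_\pm(y):=c|y|^{\alpha-1}\quad\text{if }\alpha<2,\qquad\kappa_\pm(y):=2c\max\{\pm y,0\}\quad\text{if }\alpha=2.
\]
We have $G(x,y)\leq2c\min\{|x|,|y|\}^{\alpha-1}$, and $G(x,y)\leq2\kappa_\pm(y)$ for $\pm x>0$. Condition (G) says that $\int_{|y|>R}\kappa_\pm f\,dy=\infty$ for all $R$ and both signs. If one of these integrals is finite, then $\E^xA_{D_R}$ is bounded for $\pm x>R$. By Jensen's inequality, $\E^xe^{-A_{D_R}}$ does not tend to $0$.

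Assume (G). We first show that
\begin{equation}\label{sixty}
\limsup_{|x|\to\infty}\E^xe^{-A_{D_R}}\leq\tfrac{63}{64}\qquad\text{for every }R>0.
\end{equation}
Fix a sign, and choose $R'$ with $2(R/R')^{\alpha-1}\leq1/4$. By (G) there is a bounded function $0\leq h\leq f$ with bounded support, vanishing outside $\{|y|>R',\ \kappa_\pm(y)>0\}$, such that $\int\kappa_\pm h\,dy=1$. Then $Gh\leq2$ everywhere, $Gh\leq1/4$ on $[-R,R]$, and $Gh(x)\to1$ as $x\to\pm\infty$. For $Z:=\int_0^{D_R}h(L_s)\,ds\leq A_{D_R}$ and large $\pm x$ we get
\[
\E^xZ=Gh(x)-\E^xGh(L_{D_R})\geq\tfrac12,\qquad\E^xZ^2\leq2\|Gh\|_\infty^2\leq8.
\]
Since $1-e^{-Z}\geq1-e^{-Z/16}\geq Z/16-Z^2/512$, this proves \eqref{sixty}.

Fix $R$, and put $v(x):=\E^xe^{-A_{D_R}}$ and $s:=\limsup_{|x|\to\infty}v(x)$. Given $\eps>0$, choose $R_0>R$ such that $v\leq s+\eps$ outside $[-R_0,R_0]$. For $|x|>R_1\geq2R_0$ the strong Markov property gives
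\[
v(x)\leq(s+\eps)\,\E^xe^{-A_{D_{R_1}}}+\Pp^x(|L_{D_{R_1}}|\leq R_0).
\]
The last probability is $0$ if $\alpha=2$. If $\alpha<2$, then $\nu([-R_0,R_0]-y)\lesssim(R_0/R_1)\,\nu([-R_1,R_1]-y)$ for $|y|\geq R_1$. By the compensation formula, the probability is $\lesssim R_0/R_1$ uniformly in $x$. Letting $|x|\to\infty$, then $R_1\to\infty$ and $\eps\to0$, we find $s\leq\frac{63}{64}s$. So $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fel}]
If $L$ first enters a closed set at a finite time $D$, then by \eqref{tc} the process $X$ first enters it at time $A_D\in[0,\infty]$, and $X_{A_D}=L_D$ when $A_D<\infty$. In particular, $X$ leaves $B(x,r)$ at time $A_{\tau(x,r)}$.

\emph{Sufficiency.} Let $F\in C_c(\R^d)$ and $\lambda>0$. We show that $R_\lambda F\in C_\infty(\R^d)$. Let $x\notin N$, $r\leq1/2$, $B:=B(x,r)$ and $\tau:=\tau(x,r)$. The resolvent equation for $L$ killed at $\tau$ yields
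\[
\sup_{y\in B}\E^yA_\tau\leq\Big(1+\sup_{y\in B}\E^y\tau\Big)\sup_{y\in B}U_1(f\I_B)(y).
\]
This tends to $0$ as $r\to0$ by (K) and \ref{S1}. By the strong Markov property,
\[
|R_\lambda F(y)-\E^yR_\lambda F(L_\tau)|\leq2\|F\|_\infty\,\E^yA_\tau,\qquad y\in B.
\]
As $y\mapsto\E^yR_\lambda F(L_\tau)$ is continuous in $B$, it follows that $R_\lambda F$ is continuous at $x$.

If $x\in N=\mc O$, then $\lambda R_\lambda F(x)=F(x)$ and
\[
|\lambda R_\lambda F(y)-F(x)|\leq\sup_{B(x,r)}|F-F(x)|+2\|F\|_\infty\,\E^ye^{-\lambda A_{\tau(x,r)}}.
\]
By Lemma~\ref{usc}, $A_{\tau(x,r)}\to\infty$ in $\Pp^y$-probability as $y\to x$. So $R_\lambda F$ is continuous at $x$.

Finally, if $F$ vanishes outside $B(0,R)$, then $|\lambda R_\lambda F(x)|\leq\|F\|_\infty\E^x(e^{-\lambda A_{D_R}};D_R<\infty)$. This tends to $0$ as $|x|\to\infty$, by \ref{S2} if $\alpha<d$ and by Lemma~\ref{infty} if $\alpha\geq d$.

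\emph{Necessity.} Let $X$ be a Feller process. Suppose that $\alpha\geq d$, and choose $0\leq F\in C_c(\R^d)$ with $F=1$ near $\overline{B(0,R)}$. Then $R_1F$ has a positive minimum $m$ on this ball, and $R_1F(x)\geq m\,\E^xe^{-A_{D_R}}$. Since $R_1F\in C_\infty(\R^d)$, Lemma~\ref{infty} gives (G).

It remains to prove (K) for $\alpha\leq d$. Fix $x\notin N$ and $\eps>0$. The process $L$ spends no time at $x$, and $f(x)<\infty$. In view of \eqref{trap}, $X$ spends no time at $x$ either. So $\Pp^x(X_t=x)=0$ for some $t\in(0,\eps)$. Choose $\chi\in C_c(\R^d)$ with $0\leq\chi\leq1$, $\chi=1$ near $x$ and $T_t\chi(x)<1/2$. By continuity there is $r>0$ such that $\chi=1$ and $T_t\chi\leq1/2$ on $B(x,r)$. From every point of this ball, $X$ leaves it by time $t$ with probability at least $1/2$. The Markov property gives
\[
\sup_{y\in B(x,r)}\E^yA_{\tau(x,r)}\leq2t\leq2\eps.
\]
As $u_1$ is radially decreasing and unbounded, there is $r'\in(0,r)$ such that $u_1(w-z)\leq\frac12u_1(y-z)$ for all $y,z\in B(x,r')$ and $w\notin B(x,r)$. For $h:=(f\wedge k)\I_{B(x,r')}$ and $y\in B(x,r')$ we obtain
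\[
U_1h(y)\leq\E^yA_{\tau(x,r)}+\sup_{w\notin B(x,r)}U_1h(w)\leq2\eps+\tfrac12U_1h(y).
\]
Letting $k\to\infty$ shows that $U_1(f\I_{B(x,r')})\leq4\eps$ on $B(x,r')$. By \ref{S1}, this proves (K).
\end{proof}

\section{Applications}\label{app}

We first prove the theorem stated in the introduction and evaluate its conditions for regular coefficients. Afterwards we turn to drivers which are not stable.

\begin{proof}[Proof of the main theorem]
Parts (i) and (ii) follow from Theorems~\ref{mp} and~\ref{wiener}. Part (iii) follows from these and Theorem~\ref{fel}. If $\sigma$ is continuous, then (K) holds. For (iv) it thus remains to decide when a conservative Feller solution is rich.

Let $v\in C_c^\infty(\R^d)$. If $\varphi\mc Av\in C_\infty(\R^d)$, then the local martingale $v(X_t)-\int_0^t(\varphi\mc Av)(X_s)\,ds$ is a martingale, and so $v$ lies in the domain of the generator. Conversely, suppose that the generator maps $v$ to $w\in C_\infty(\R^d)$. Then $\int_0^t(w-\varphi\mc Av)(X_s)\,ds$ is a continuous local martingale of finite variation, so it vanishes. Differentiating at $t=0$ gives $\varphi\mc Av=w$.

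Hence $X$ is rich if, and only if, $\varphi\mc Av$ vanishes at infinity for all $v\in C_c^\infty(\R^d)$. For $\alpha=2$ this is automatic. For $\alpha<2$ we have $|x|^{d+\alpha}\mc Av(x)\to c\int v\,dy$ as $|x|\to\infty$, with $c>0$. So the condition is $\varphi(x)=o(|x|^{d+\alpha})$.
\end{proof}

For monotone zeros the Wiener test reduces to an integral test. For $d=1$ and $\alpha<1$ this is in \cite{bdk}.

\begin{kor}\label{integral}
Let $\alpha\leq d$, $x\in\R^d$ and $0<\delta<1/2$.
\begin{enumerate}
\item If $\int_{B(x,\delta)}g(|y-x|)|\sigma(y)|^{-\alpha}\,dy<\infty$, then $x\notin O(\sigma)$.
\item Let $s:(0,\delta)\to(0,\infty)$ be non-decreasing with $\int_0^\delta g(r)s(r)^{-\alpha}r^{d-1}\,dr=\infty$. If $|\sigma(y)|\leq s(|y-x|)$ for $0<|y-x|<\delta$, then $x\in O(\sigma)$.
\end{enumerate}
\end{kor}

\begin{proof}
We use \eqref{local}. In case (i), $p_1(x,B(x,r))\leq U_1(f\I_{B(x,r)})(x)\to0$ as $r\to0$.

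In case (ii), put $E_j:=\{y;\ 2^{-j-1}<|y-x|\leq2^{-j}\}$ and $m_j:=2^{-jd}g(2^{-j})s(2^{-j})^{-\alpha}$. By monotonicity, $\sum_jm_j=\infty$. Given $r<\delta$, choose a finite set $J$ such that $E_j\subseteq B(x,r)$ for $j\in J$ and $M:=\sum_Jm_j\geq1$. Put $h:=\sum_Js(2^{-j})^{-\alpha}\I_{E_j}$. Then $\varphi h^2\leq h$ and $U_1h(x)\asymp M$. Moreover, $U_1h\lesssim M$ on $B(x,r)$, because
\[
\int_{E_j}g(|z-y|)\,dy\leq\int_{B(0,2^{-j})}g(|y|)\,dy\lesssim2^{-jd}g(2^{-j})\qquad\text{for all }z.
\]
Hence $\Gamma_1(x,B(x,r))\gtrsim M^2/(M^2+M)\geq1/2$ uniformly in $r$, and Lemma~\ref{energy} applies.
\end{proof}

\begin{bsp}\label{ex-log}
Put $\beta_0:=2/\alpha$ if $\alpha=d$, and $\beta_0:=1/\alpha$ otherwise. Let $\sigma$ be continuous.
\begin{enumerate}
\item Let $\alpha\leq d$, $N(\sigma)=\{0\}$ and $|\sigma(x)|\asymp|x|(\log1/|x|)^\beta$ near $0$. By Corollary~\ref{integral}, weak uniqueness up to explosion holds for all $\mu$ if, and only if, $\beta\leq\beta_0$.
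\item Let $\sigma>0$ and $\sigma(x)\asymp|x|(\log|x|)^\beta$ near infinity. Then (G) holds if, and only if, $\beta\leq\beta_0$; for $\alpha\leq d$ apply Corollary~\ref{integral} to $\sigma^*$. For $\beta>\beta_0$ the solution is a non-conservative Feller process if $\alpha<d$, and it is conservative but not Feller if $\alpha\geq d$.
\end{enumerate}
Condition (G) is preserved when $|\sigma|$ decreases. So the linear growth assumption in \cite[Theorem 5.1]{kuehn} can be relaxed to $\sigma(x)=O(|x|(\log|x|)^{\beta_0})$ in any dimension, and the exponent $\beta_0$ is optimal.
\end{bsp}

\begin{bsp}\label{ex-thin}
Let $\alpha=d=1$ and $J_n:=[2^{-n},2^{-n}+e^{-n^3}]$, $n\geq2$. Choose a continuous $\sigma$ such that $\sigma(y)=|y|^{1/2}$ outside $\bigcup_nJ_n$, while $0<\sigma(y)\leq|y|^{1/2}$ on $J_n$ and $\int_{J_n}dy/\sigma(y)\geq1$. Then $1/\sigma$ is not integrable near $0$, with or without the weight $g(|y|)$. Nevertheless, \eqref{cap} gives
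\[
W_\sigma(0)\leq\int_0^14\sqrt r\,\frac{dr}r+\sum_{n\geq2}n^{-3}\int_{2^{-n}}^1\frac{dr}r<\infty.
\]
So $0\in N(\sigma)\setminus O(\sigma)$, and weak uniqueness fails. If we redefine $\sigma(0):=1$, then $O(\sigma)=N(\sigma)=\emptyset$, and there is a unique global weak solution. It is not a Feller process, since (K) fails at $0$.
\end{bsp}

For a general L\'evy process, \eqref{sde} is no longer a time change problem. Our last result shows that weak uniqueness may then fail even for a non-degenerate H\"older coefficient. The range of exponents is optimal, because Lipschitz coefficients give pathwise uniqueness. The result should be compared with the examples of Bass, Burdzy \& Chen \cite{bbc}, in which the driver is stable and only pathwise uniqueness fails.

\begin{thm}\label{counter}
For every $\beta\in(0,1)$ there exist a one-dimensional symmetric L\'evy process $(L_t)_{t\geq0}$ and a $\beta$-H\"older continuous function $\sigma:\R\to[1,2]$ such that \eqref{sde} with $X_0=0$ has two global weak solutions with different laws.
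\end{thm}

The idea is to make $\sigma$ equal to $1$ along the path of $L$, and to let a second solution carry a tiny offset from a lattice which is passed on from each scale to the next larger one.

\begin{proof}
\emph{Parameters.} Choose $q\in(1,1/\beta)$ and $\kappa>0$ such that $\kappa>\beta q(1+\kappa)$ and neither $1+\kappa$ nor $1+\kappa-\kappa/q$ is an integer power of $q$. Put
\[
a_n:=2^{-\lfloor q^n\rfloor},\quad\eps_n:=2^{-\lfloor\kappa q^n\rfloor},\quad c_n:=a_n\eps_n,\quad\lambda_n:=(n!)^2,\quad M_n:=n^2\lambda_n.
\]
There is $n_0$ such that $a_n$ and $\eps_{n-1}$ are strictly decreasing for $n\geq n_0$ and such that, for all $n\geq n_0$ and $\vartheta\in\{1,\eps_{n-1}\}$,
\begin{equation}\label{par}
\eps_{n-1}\leq c_n^\beta,\qquad\sum_{m:\ \vartheta a_m\leq c_n}\vartheta a_mM_m\leq\frac{c_n}{16},\qquad\sum_{m>n}\eps_na_mM_m\leq\frac{c_n}{16}.
\end{equation}
The first inequality follows from $\kappa/q>\beta(1+\kappa)$. For the second, put $b:=1+\kappa$ if $\vartheta=1$ and $b:=1+\kappa-\kappa/q$ otherwise. Then $\vartheta a_m/c_n\asymp2^{bq^n-q^m}$. Since $b>1$ is not a power of $q$, there is $\delta>0$ such that, for large $n$, the inequality $\vartheta a_m\leq c_n$ forces $m>n$ and $bq^n\leq(1-\delta)q^m$. Each term of the sum is therefore $\lesssim c_n2^{-\delta q^m}M_m$, and $\log M_m=O(m\log m)$. The third inequality follows in the same way with $b=1$. All the numbers $a_n,\eps_n,c_n$ are powers of $2$, so
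\begin{equation}\label{lattice}
\vartheta a_m>c_n\quad\Longrightarrow\quad\vartheta a_m\in2c_n\Z.
\end{equation}

\emph{The equation.} Let $S^m$, $m\geq n_0$, be independent continuous-time simple symmetric random walks with jump rates $\lambda_m$, and put $L:=\sum_ma_mS^m$. This is a symmetric L\'evy process of finite variation. We call the jumps of $S^m$ jumps of level $m$.

Put $d_n(x):=\dist(x,2c_n\Z)/c_n\in[0,1]$. Let $\chi_n(x)$ be $0$ if $d_n(x)\leq1/4$, be $1$ if $d_n(x)\geq3/4$, and be affine in $d_n(x)$ in between. Define
\[
\sigma(x):=1+\sup_{n\geq n_0}\eps_{n-1}\chi_n(x).
\]
By \eqref{par}, $\eps_{n-1}|\chi_n(x)-\chi_n(y)|\leq c_n^\beta\min\{1,2|x-y|/c_n\}\leq2|x-y|^\beta$. So $\sigma:\R\to[1,2]$ is $\beta$-H\"older continuous.

\emph{Two local solutions.} Let $\tau_n$ be the time of the first jump of level at most $n$. Then $\tau_n>0$ and $\tau_n\downarrow0$. Let $\tau$ be the infimum of $1\wedge\tau_{n_0}$, of all $\tau_n$ for which $\tau_{n+1}=\tau_n$, and of the times of the $(M_m+1)$-th jumps of the walks $S^m$. This is a stopping time. We have $\Pp(\tau_{n+1}=\tau_n)\leq2/(n+1)^2$, and $S^m$ makes more than $M_m$ jumps by time $1$ with probability at most $m^{-2}$. By the Borel--Cantelli lemma, $\tau>0$ a.s. Define
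\[
H_t:=1+\sum_{n>n_0}\eps_{n-1}\I_{(\tau_n,\tau_{n-1}]}(t),\qquad X'_t:=\int_0^tH_s\,dL_s.
\]
Fix $0<t<\tau$. Then $L_t$ is a sum which contains at most $M_m$ terms $\pm a_m$ for each $m$. By \eqref{par} and \eqref{lattice},
\[
d_l(L_t)\leq\tfrac1{16}\quad\text{for all }l\geq n_0,\qquad\text{and so}\qquad\sigma(L_t)=1.
\]
Let $n>n_0$ be such that $\tau_n\leq t<\tau_{n-1}$. As $\tau_n<\tau$, we have $\tau_{n+1}<\tau_n$. The difference $X'_t-L_t$ is made up of three contributions:
\begin{itemize}
\item the jump at $\tau_n$, which has level $n$ and contributes $\pm\eps_na_n=\pm c_n$;
\item the jumps in $(\tau_n,t]$, which contribute terms $\pm\eps_{n-1}a_m$ with $m\geq n$;
\item the jumps before $\tau_n$, which contribute terms of modulus at most $\eps_na_m$ with $m>n$.
\end{itemize}
By \eqref{par} and \eqref{lattice}, $d_n(X'_t)\geq1-3/16$, so $\chi_n(X'_t)=1$. If $n_0\leq l<n$, then all the terms above have modulus at most $\eps_la_m$ with $m>l$. Hence $|X'_t-L_t|\leq c_l/16$ and $d_l(X'_t)\leq1/8$, so $\chi_l(X'_t)=0$. As $(\eps_l)$ is decreasing, we conclude that $\sigma(X'_t)=1+\eps_{n-1}$.

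Passing to left limits gives $\sigma(L_{s-})=1$ and $\sigma(X'_{s-})=H_s$ for $0<s\leq\tau$. Thus both $L$ and $X'$ solve \eqref{sde} on $[0,\tau]$.

\emph{Conclusion.} Since $\sigma$ is bounded and continuous, \eqref{sde} has a global weak solution for every initial distribution, see \cite{stroock} and \cite{kurtz}. Concatenating at $\tau$, we extend $L$ and $X'$ to global weak solutions. Almost surely, the first satisfies $\sigma(X_t)=1$ for all small $t>0$, and the second satisfies $\sigma(X_t)>1$ for all small $t>0$. So their laws differ.
\end{proof}

\end{document}
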